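\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cK}{{\cal K}}
\begin{document}

\title{Fractional spin and the smallest possible jump at a level crossing in a quantum dot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum dot with an even number of electrons can carry spin $1/2$ at a singlet-triplet crossing. We extend this result to any number of orbitals, each coupled to its own wide-band channel, with an arbitrary interaction among their occupation numbers. We prove that at zero temperature, for any tunneling strength, the occupation vectors of two coexisting phases are at least $\sqrt2$ apart, and that this constant is optimal. For weak tunneling a crossing is smooth if one electron changes orbital, and it stays first order if two or more do. Where there is no jump, the time-averaged spin does not fluctuate. At a multiple crossing its value can be any rational number between $0$ and $1$.
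\end{abstract}

\maketitle

A quantum dot in the Coulomb blockade regime holds a definite number $N$ of electrons, and in isolation the parity of $N$ decides whether its spin is integer or half-integer. The contacts can undo this rule. For odd $N$ they screen the spin through the Kondo effect \cite{odd}.

For even $N$ a Kondo effect appears when a magnetic field brings two levels together \cite{GT,PAK}. Giuliano and Tagliacozzo \cite{GT} treated the singlet-triplet crossing of a pillar dot with $N=2$. They kept two spin-orbitals with equal tunneling amplitudes and argued, from a saddle-point Coulomb gas, that the dot is left with spin $1/2$. Later work included unequal amplitudes and further dot states by scaling methods \cite{later}, and field-induced Kondo peaks have been observed \cite{exp}.

Less is established for a general crossing. The Bethe ansatz covers equal level widths, for two spin-orbitals or for infinite repulsion \cite{BA}. Otherwise one uses Coulomb gas scaling equations, valid at small fugacity \cite{CG}. They predict a first-order transition when the renormalized orthogonality exponent exceeds $2$, and numerical work supports this \cite{GBG,num}. Proofs exist for the related Thouless effect \cite{Th} in inverse-square ferromagnets \cite{ACCN,DGT}, where the exact critical jump has recently been obtained \cite{Bh}. Those proofs rest on ferromagnetic correlation inequalities and on a symmetry between the phases. A dot with three mutually repelling orbitals is frustrated, and in general no symmetry relates its crossing levels.

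In this letter we prove an optimal bound on the jumps of such a dot, with no expansion in the tunneling and no remaining short-time cutoff. We then find which crossings give a fractional spin, which fractions occur, and in what sense they are sharp.

The dot has $K$ spin-orbitals, with occupation numbers $n_a=c_a^\dagger c_a$ and spins $s_a=\pm\frac12$, outside an inert core of spin $S_c$. Thus $S_z=S_c+\sum_as_an_a$. Tunneling conserves the label $a$, as angular momentum and spin are conserved in a cylindrical pillar:
\begin{equation}
H=E(n_1,\dots,n_K)+\sum_{k,a}\left[\epsilon_kb^\dagger_{ka}b_{ka}+V_a\,(b^\dagger_{ka}c_a+{\rm h.c.})\right].
\end{equation}
Here $E$ is any real function on $\{0,1\}^K$. It contains the field, the gate voltage and the interactions. We fix $W>0$ with $W\ge\max E-\min E$. The band is wide, and the widths $\Delta_a=\pi N(0)V_a^2>0$ are arbitrary. The model of Ref.~\cite{GT} has $K=2$ and $\Delta_1=\Delta_2$.

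Integrating out the contacts gives the free energy
\begin{equation}
f_\beta(E)=-\frac1\beta\ln\Big\langle T_\tau\exp\Big[-\int_0^\beta E(n(\tau))\,d\tau\Big]\Big\rangle_0 ,
\label{f}
\end{equation}
where the average has the propagators $(i\omega+i\Delta_a\,{\rm sgn}\,\omega)^{-1}$. The function $f_\beta$ is concave, and $|f_\beta(E)-f_\beta(E')|\le\max|E-E'|$. Every sequence $\beta\to\infty$ therefore has a subsequence on which $f_\beta$ converges for all $E$. We work along any such subsequence and call the limit $e(E)$. The occupation vectors available at zero temperature form the compact convex set
\begin{equation}
\cP(E)=\{m:\ e(E+\varepsilon\cdot n)\le e(E)+\varepsilon\cdot m\ \text{ for all }\varepsilon\in\mathbb R^K\}.
\end{equation}
Its extreme points, or vertices, are the coexisting phases. The graph of $\cP$ is closed, so the occupations are continuous wherever $\cP$ is a single point. Our results are the following.

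{\bf (I)} {\it For all $K$, $E$ and $\Delta_a$, distinct vertices of $\cP(E)$ satisfy}
\begin{equation}
|m-m'|^2=\sum_a(m_a-m'_a)^2\ \ge\ 2 .
\label{main}
\end{equation}
{\it The constant $2$ cannot be increased. If $\cP(E)$ is a single point $m$, the spin has the sharp value $s=S_c+\sum_as_am_a$, in the sense that in real time}
\begin{equation}
\lim_{t\to\infty}\ \limsup_{\beta\to\infty}\Big\langle\Big(\frac1t\int_0^tS_z(t')\,dt'-s\Big)^2\Big\rangle=0 .
\label{sharp}
\end{equation}
This is the analogue in time of the sharpness of a smeared soliton charge \cite{KS}.

{\bf (II)} {\it Suppose that any two configurations with $E<\min E+E_g$ differ in at most two occupation numbers, and that all $\Delta_a\le W/4$. Put}
\begin{equation}
p=\frac1\pi\arctan\frac{\min_a\Delta_a}{W},\qquad
\kappa=\sum_a\frac{\Delta_a}{\pi}\Big(2+\ln\frac W{\Delta_a}\Big).
\label{pk}
\end{equation}
{\it If $2(K\kappa/E_g)^2<p$, then $\cP(E)$ is a single point.} The condition holds for weak tunneling at any fixed ratios of the widths.

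For the converse, let the orbitals be narrow, $\Delta_a\le\gamma$, except for at most one broad orbital of fixed width. At $\gamma=0$ each configuration $\sigma$ of the narrow orbitals is conserved and the broad orbital is a free level. This defines an energy $e_\sigma$ and an occupation vector $m^\sigma$.

{\bf (III)} {\it Suppose that exactly two configurations $A$ and $B$ minimize $e_\sigma$, and that $|m^A-m^B|^2>2$. For every $\eta>0$ there is a neighborhood of $E$ in which, for small $\gamma$, each vertex of $\cP$ is within $\eta$ of $m^A$ or of $m^B$ in every component. Given a continuous sweep in this neighborhood from $e_A<e_B$ to $e_B<e_A$, both kinds of vertex coexist at some point of the sweep if $\gamma$ is small enough.}

Without a broad orbital, moving $j$ electrons gives $|m^A-m^B|^2=2j$. So (II) and (III) together decide every two-level crossing at fixed $N$ and weak tunneling.

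{\bf (IV)} {\it Let $K\ge2$ orbitals of equal width, $K_\uparrow$ of them with spin up, lie outside an odd core with $S_c=\frac12$. Let $E=\frac U2(\sum_an_a-N_g)^2$ with $U>0$. Then $\cP$ is a single point for all $U$, $\Delta$ and $N_g$. There is a gate setting $N_g$ with $\sum_am_a=1$, so that the mean electron number is even, and there the spin has the sharp value $K_\uparrow/K$.}

We begin by writing Eq.~(\ref{f}) as a Coulomb gas, in a lattice version of the expansion of Refs.~\cite{CG}. Below, $C$ denotes constants that depend at most on $K$. Divide the time ring into $L=\beta/\delta$ steps, with $L$ a power of two. For one orbital, a path is a sequence $n_j\in\{0,1\}$ with $n_{2j}\le n_{2j\pm1}$. Its jumps are charges $q_x=n_{x+1/2}-n_{x-1/2}$ on the half-integer links $x$. Let $D(r)=(L/\pi)|\sin(\pi r/L)|$ for $r\ne0$, and $D(0)=2/\pi$. A path with $2k$ jumps is given the weight $(2\Delta\delta)^ke^{-\cA[n]}$, where
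\begin{equation}
\cA[n]=-\frac12\sum_{x,x'}q_xq_{x'}\ln D(x-x')=\frac14\sum_{j,j'}J(j-j')(n_j-n_{j'})^2,\qquad
J(r)=\ln\frac{D(r)^2}{D(r+1)D(r-1)} .
\label{action}
\end{equation}
The coupling $J(\pm1)$ is bounded. At larger distances $J>0$ and $J=D^{-2}+O(D^{-4})$. The value of $D(0)$ is chosen so that $\sum_r(-1)^r\ln D(r)=0$, as the product formulas for sines show.

The sum of the weights is the Pfaffian of an antisymmetric matrix on the links. For $0<r=x'-x<L$ its entry is $\delta_{r,1}+\delta_{r,L-1}+4\Delta\delta/\pi D(r)$ if $r$ is odd, and zero otherwise. To see this, expand in $\Delta$. The Kronecker terms cover the uncharged links with dimers, and Cauchy's determinant on the charged links gives the stated weight. A dimer across an even time means $n_j=1$, and a dimer across an odd time means $n_j=0$.

The eigenvalues of the matrix are $\pm2i(\sin\theta+\Delta\delta)$, with $\theta\in(0,\pi)$ an odd multiple of $\pi/L$. Inverting it, we find for distinct even times
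\begin{equation}
{\rm Prob}(n_{j_1}=\dots=n_{j_k}=1)=\det\,[G(j_i-j_l+1)],\qquad
G(r)=\frac1L\sum_\theta\frac{\sin\theta r}{\sin\theta+\Delta\delta}=\frac12\,{\rm sgn}\,r-\rho(r).
\label{det}
\end{equation}
Here $r$ is odd, $|r|<L$, and the remainder is a sum over Matsubara frequencies:
\begin{equation}
\rho(r)=\frac1\beta\sum_{|\omega|<\pi/2\delta}\hat\rho(\omega)e^{i\omega r\delta},\qquad
|\hat\rho(\omega)|\le\frac{C\Delta}{|\omega|(|\omega|+\Delta)} .
\label{rho}
\end{equation}
As $\delta\to0$, $G(1)\to\frac12$ and $G(\tau/\delta)\to(2/\beta)\sum_{\omega>0}\sin\omega\tau/(\omega+\Delta)$. Thus Eq.~(\ref{det}) tends to the Wick determinants of Eq.~(\ref{f}). Odd times give the same limit, because the symmetry $(j,n)\to(j+1,1-n)$ shows that a link is charged with probability $1-2G(1)\to0$.

We now take one gas for each orbital, let $\cA$ be the sum of their actions, and multiply the weight by $\exp[-\int E(n)d\tau]$. Here $n(\tau)$ is the value at the nearest lattice time. The series in $E$ converges uniformly in $\delta$. Hence the free energy and the correlations of this positive measure tend to those of the dot as $\delta\to0$.

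Three estimates will be needed. The first says that no orbital is completely frozen. If the other paths are fixed, orbital $a$ sees a time-dependent level energy in $[-W,W]$. Its allowed paths are closed under pointwise maximum and minimum. On them the number of jumps is linear in $n$, and all other couplings are ferromagnetic. By the FKG inequality \cite{FKG}, increasing events of this one path are positively correlated, and the occupation decreases when the level is raised. Comparison with a free level at $\pm W$ gives, for any fixed number $k$ of times,
\begin{equation}
{\rm Prob}(n_a=0\text{ at these times}\mid\text{other orbitals})\ge p^k-o(1),
\label{fkg}
\end{equation}
and likewise for $n_a=1$. Here $p$ is defined in Eq.~(\ref{pk}), and $o(1)$ refers to $\delta\to0$ followed by $\beta\to\infty$.

The second estimate comes from reflection positivity. Replace $\cA[n]$ by $\cA[n-h]$, where $h$ is any real $K$-component function. Cut the ring at two opposite lattice times and fix $n$ there. For each orbital, let $Q_x$ be the charges of $n-h$ in one half, and $Q'_x$ those in the mirror image of the other half. They have the same fixed sum, and the halves interact through $\exp[-\sum Q_xQ'_{x'}\ln D(x+x')]$. With $z=\cot(\pi x/L)>0$,
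\[
-\ln D(x+x')=\int_0^\infty\frac{d\lambda}{\lambda}\,(e^{-\lambda z}-e^{-\lambda})(e^{-\lambda z'}-e^{-\lambda})+w(x)+w(x')
\]
for a suitable function $w$. The $w$ terms give one factor for each half. The integral is a positive semidefinite kernel, so the weighted sum obeys the Cauchy--Schwarz inequality between the halves.

Tile the ring with blocks of length $\ell=\beta/2^i$. To {\it spread} a function from one block means to copy it to all blocks by successive reflections. The chessboard theorem \cite{FILS} states that a functional obeying Cauchy--Schwarz at all block boundaries is at most the geometric mean of its values with each block spread. Apply it first to blocks of one link. A spread $h$ then has exactly alternating charges, and these do not change $\cA$, by our choice of $D(0)$. Hence no shift $h$ increases the partition function.

For a function $F\ge0$ of the path in one block, define $\|F\|=\langle\text{product of the spread copies of }F\rangle^{\ell/\beta}$. A second application of the theorem gives
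\begin{equation}
\Big\langle e^{\cA[n]-\cA[n-h]}\prod_iF_i\Big\rangle\le\prod_i\|F_i\| ,
\label{chess}
\end{equation}
provided $h$ is constant on each block where $F_i\not\equiv1$. The case $h=0$ implies that $\|\cdot\|$ is subadditive. It also implies that the norm of a product over sub-blocks is at most the product of their norms. The norm of an event is that of its indicator, and it bounds the probability of the event.

The third estimate controls short times uniformly in $\delta$. For lattice times $u,v$ in a block,
\begin{equation}
\|\,n_a(u)\ne n_a(v)\,\|\le C\,e^{W|u-v|}\,(\Delta_a|u-v|)^{1/4}.
\label{short}
\end{equation}
The interval $[u,v]$ is a union of dyadic intervals, at most two of each length. So we may take $u,v$ to be the ends of a block of length $t$, and we may assume $\Delta t\le1$. The interaction changes a probability by a factor of at most $e^{W\beta}$. It remains to show that a free path alternates at $\beta/t$ equally spaced times with probability at most $(C\Delta t)^{\beta/4t}$.

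For $t=\delta$ this probability is at most $(2\Delta\delta)^{L/2}$. For $t\ge2\delta$, Eq.~(\ref{det}) gives each of the two alternating patterns the probability $|\det(X-Y)|$. Here $Y_{il}=\rho(j_i-j_l+1)$, and $X$ has entries $\frac12$ below the diagonal, $-\frac12$ above it, and alternately $\pm\frac12$ on it. Replace each row by its difference with the next one, antiperiodically, which doubles the determinant. The rows of $X$ become alternately zero and of length $\sqrt2$. The matrix $Y$ becomes an antiperiodic circulant. By Eq.~(\ref{rho}), its eigenvalue at wave number $k\in(-\pi,\pi)$ has modulus at most
\[
\frac{|k|}{t}\sum_{\omega t\equiv k\ ({\rm mod}\ 2\pi)}|\hat\rho(\omega)|\le\frac{C\Delta t}{|k|+\Delta t}.
\]
By Parseval's identity its rows have length at most $C(\Delta t)^{1/2}$. Hadamard's inequality now proves Eq.~(\ref{short}).

We next pass to zero temperature. Let $\beta\to\infty$ and $E_\beta\to E$, with $\delta\to0$ so fast that lattice corrections at each $\beta$ are negligible. The functions $\int_0^\tau n$ are uniformly Lipschitz, so along a subsequence the paths converge in law to a stationary process. We call it a limit state. By the ergodic theorem its forward and backward time averages converge to the same random vector $M$. Equation (\ref{chess}) gives
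\begin{equation}
\Big\langle\exp\Big[-\int_0^\ell\varepsilon\cdot n\,d\tau\Big]\Big\rangle\le\exp\{-\ell\,[e(E+\varepsilon\cdot n)-e(E)+o(1)]\}.
\label{ld}
\end{equation}
Taking $\ell$ large, for each rational $\varepsilon$, shows that $M\in\cP(E)$ with probability one.

Conversely, every $m\in\cP(E)$ is the mean of a limit state. The maximizer $\varepsilon_\beta$ of $f_\beta(E+\varepsilon\cdot n)-\varepsilon\cdot m-|\varepsilon|^2$ tends to zero, and the mean occupation there is $m+2\varepsilon_\beta$. If $m$ is a vertex, it follows that $M=m$ with probability one in this state. Equation (\ref{fkg}) also gives
\begin{equation}
p\le m_a\le1-p\qquad\text{for all }m\in\cP(E).
\label{inside}
\end{equation}

This already proves Eq.~(\ref{sharp}). If $\cP=\{m\}$, then $e(E+\varepsilon\cdot n)$ is differentiable at $\varepsilon=0$. By Eq.~(\ref{ld}), any fixed deviation of the block average from $m$ has probability exponentially small in $\ell$, for all large $\beta$. Let $\nu$ be the spectral measure of $S_z-s$, so that its imaginary-time correlation is $\int e^{-\omega\tau}d\nu$. The mean square of the block average of $S_z-s$ is at least $\frac13\nu(|\omega|\le1/\ell)$. This weight therefore tends to zero as $\beta\to\infty$ and then $\ell\to\infty$. The average in Eq.~(\ref{sharp}) equals $\int(2/\omega t)^2\sin^2(\omega t/2)\,d\nu$, which is at most $\nu(|\omega|\le1/\ell)+C\ell^2/t^2$.

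We now prove Eq.~(\ref{main}). As in Thouless's argument \cite{Th}, we compare the energy of domain walls with their entropy. Since no symmetry is available to flip a domain, we make the walls by exchanging pieces between two rings.

Take two independent rings, with the same $\beta$ and $\delta$, that approach limit states with $M=m$ and $M=m'$. Fix an integer $r\ge1$ and $0<\eta<|m-m'|/2$. Given $1<u_0<\Lambda$, call an even lattice time $\tau$ of the first ring {\it regular} if:

(a) $n(\tau)=0$;

(b) the averages of $n$ over $[\tau-u,\tau]$ and $[\tau,\tau+u]$ are at distance less than $\eta$ from $m$ for all $u\in[u_0,\Lambda]$;

(c) $\sum_{0<|i|\le1/\delta}|n(\tau+i\delta)-n(\tau)|^2/|i|\le u_0$.

\noindent For the second ring use $m'$. When $u_0$ is large, (b) rarely fails, by the ergodic theorem, and (c) rarely fails, by Eq.~(\ref{short}). Equation (\ref{fkg}), applied to one orbital after another, controls (a). We can thus fix $u_0$, independently of $\Lambda$, so that for large $\beta$ any $2r$ given even times are all regular with probability at least $c_0=p^{2rK}/2$.

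Choose even times $\tau_i$ on the first ring and $\tau_i'$ on the second, $i=1,\dots,2r$, each within $\Lambda/10r$ of $4i\Lambda$. Require that the segments $[\tau_{2k-1},\tau_{2k}]$ have the same total length as the segments $[\tau'_{2k-1},\tau'_{2k}]$. This is one linear condition, so there are at least $c_r(\Lambda/\delta)^{4r-1}$ choices, with $c_r>0$.

When all these times are regular, exchange corresponding segments between the rings, and slide the pieces between them to fit. Both rings keep the length $\beta$, and the new cuts lie within $\Lambda/2$ of $4i\Lambda$. By (a), the new paths are allowed and the total number of jumps of each orbital is unchanged. The total of $\int E\,d\tau$ changes by $o(1)$ at fixed $\Lambda$.

Consider the change in $\cA$. Pairs of times in the same piece contribute as before. Pairs in different pieces at distance above $\Lambda$ contribute $O(r)$, before and after. Every other pair straddles a single cut $\tau$, and by (c) those at distance below $1$ contribute $O(u_0)$. Writing $O(1)$ for terms bounded independently of $\Lambda$, each cut therefore contributes
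\[
\frac12\iint_{1<u+v<\Lambda}\frac{|n(\tau-u)-n(\tau+v)|^2}{(u+v)^2}\,du\,dv+O(1)
=\frac12\int_{1/\Lambda}^1\frac{d\lambda}{\lambda}\,\Phi\big(\bar n_-(\lambda),\bar n_+(\lambda)\big)+O(1).
\]
Here $\Phi(y,z)=\sum_a(y_a+z_a-2y_az_a)$ and $\bar n_\pm(\lambda)=\lambda\int_0^\infty e^{-\lambda u}n(\tau\pm u)\,du$. We replaced the kernel by $\int_{1/\Lambda}^1\lambda e^{-\lambda(u+v)}d\lambda$, and the difference has a bounded integral over $u,v>0$.

By (b), $\bar n_\pm$ differs from the vertex belonging to its piece by at most $\eta+C\min(1,\lambda u_0)^2+C(1+\lambda\Lambda)e^{-\lambda\Lambda}$. Moreover
\[
2\Phi(m,m')-\Phi(m,m)-\Phi(m',m')=2|m-m'|^2 .
\]
So the exchange raises the total action by at most $2r(|m-m'|^2+C\eta)\ln\Lambda+O(1)$.

We must also count how often one pair of new paths is produced. At a new cut, the averages in (b) are close to $m$ on one side and to $m'$ on the other, in an order fixed by $i$ and the ring. Two times with this property cannot be at a distance $u\in[u_0,\Lambda]$, since the average between them would be close to both vertices. Each cut is thus determined to within $u_0$. The cuts obey the length condition, and they determine the original paths. Hence a new pair arises at most $(u_0/\delta)^{4r-1}$ times.

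The probabilities of the new pairs sum to at most one. Therefore
\begin{equation}
c_0^2\,c_r\,(\Lambda/\delta)^{4r-1}\,\Lambda^{-2r(|m-m'|^2+C\eta)}\,e^{-O(1)}\le(u_0/\delta)^{4r-1}.
\end{equation}
The time step cancels. Letting $\Lambda\to\infty$ and then $\eta\to0$ gives $|m-m'|^2\ge2-1/2r$. Since $r$ is arbitrary, Eq.~(\ref{main}) follows.

To obtain (II), let $n^0$ minimize $E$. Then $E(n)\le\min E+W\sum_a|n_a-n_a^0|$, and the right side describes free levels. Concavity gives $\langle E\rangle\le f_\beta(E)$, so
\begin{equation}
\langle E\rangle-\min E\le\sum_a\int_0^W\frac{d\epsilon}{\pi}\arctan\frac{\Delta_a}{\epsilon}+o(1)\le\kappa+o(1).
\label{trial}
\end{equation}
The configurations with $E\ge\min E+E_g$ thus have limiting probability at most $\kappa/E_g$. Let $m,m'\in\cP$. Comparing independent samples from their limit states gives $\sum_a|m_a-m_a'|\le2+2K\kappa/E_g$. By Eq.~(\ref{inside}) each term of this sum is at most $1-2p$. The sum of squares is largest when the terms are as unequal as possible. Since $p<1/10$,
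\[
|m-m'|^2\le2(1-2p)^2+(4p+2K\kappa/E_g)^2\le2-4p+8(K\kappa/E_g)^2<2 .
\]
By Eq.~(\ref{main}) there is only one vertex.

For (IV), note that $\cP$ is invariant under permutations of the orbitals. If a vertex had $m_a\ne m_b$, exchanging $a$ and $b$ would give another vertex at squared distance $2(m_a-m_b)^2<2$. So all vertices have equal components.

Let $n_{\rm tot}=\sum_an_a$, and write $E=E_1+\frac U2(n_{\rm tot}-c)^2$ with $E_1$ linear in $n_{\rm tot}$. The zero-temperature mean of $n_{\rm tot}$ in the free problem $E_1$ is a continuous decreasing function of $c$, so we can choose $c$ equal to it. By concavity, $\langle(n_{\rm tot}-c)^2\rangle$ is no larger for $E$ than for $E_1$, where it is at most $K/4+o(1)$. This remains true when $\varepsilon_\beta\cdot n$ is added to both. The total charges of two vertices therefore differ by at most $\sqrt K$. This gives $|m-m'|^2\le1$, and the vertices coincide.

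The charge is then continuous in $N_g$. By the comparison used for Eq.~(\ref{fkg}), it runs from $0$ to $K$. Where it equals one, $m_a=1/K$ and $s=\frac12+(2K_\uparrow-K)/2K=K_\uparrow/K$.

We prove (III) by induction on the time scale. The overlapping blocks are adapted from Ref.~\cite{DGT}, and the use of chessboard norms in the absence of symmetry goes back to Ref.~\cite{KoS}. Reduce $\eta$ until $\eta<\frac14$ and
\begin{equation}
(1-\alpha)\big(\tfrac12|m^A-m^B|^2-2K\eta\big)\ge1+\alpha
\label{alpha}
\end{equation}
for some $\alpha\in(0,1)$. Put
\[
R_k=2^kR_0,\qquad \ell_{k+1}=R_k\ell_k,\qquad \eta_0=\eta/2,\qquad \eta_{k+1}=\eta_k+3R_k^{-\alpha}.
\]
Here $R_0$ is a power of two, large enough that all $\eta_k\le\eta$, and $\ell_0=\beta/2^i$ lies in a fixed range $[\ell_*,2\ell_*)$. A block of length $\ell_k$ has type $A$ if its average of $n$ is within $\eta_k$ of $m^A$ in every component, and similarly for $B$. Otherwise it is {\it bad}. We claim that the norm $b_k$ of being bad obeys
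\begin{equation}
b_k\le R_k^{-3}\qquad\text{whenever }\ell_k\le\beta/2 .
\label{bk}
\end{equation}

Start with $k=0$, for an energy function $E'$ with $\max|E'-E|\le W\zeta$, where $\zeta<\eta_0$. Suppose first that no narrow configuration fills a fraction $1-\zeta$ of the block. Then at least a fraction $\zeta$ of all pairs of times have different narrow configurations. By Eq.~(\ref{short}) this event has norm at most $C\zeta^{-1}e^{2W\ell_0}(\gamma\ell_0)^{1/4}$.

In any other bad block, some $\sigma$ fills a fraction $1-\zeta$. Then either $\sigma\ne A,B$, or the broad orbital deviates from $m^\sigma$ by more than $\eta_0$, upward or downward. Spread one of these finitely many events. Replacing $E'$ by $E$, with the narrow occupations set to $\sigma$, costs at most $2W\zeta$ in energy and leaves a free level. The weight of the spread event, normalized as in Eq.~(\ref{f}), is therefore at most $\exp[-\beta(e_A+c_1-2W\zeta)]$ for large $\beta$. The constant $c_1>0$ is independent of $\zeta$, $\ell_0$ and $\gamma$. It comes from the gap $e_\sigma-e_A$, or from the exponential Chebyshev inequality for the free level.

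The comparison used for Eq.~(\ref{trial}), applied only to the narrow orbitals, gives $e(E')\le e_A+W\zeta+O(\gamma\ln\gamma^{-1})$. For small $\zeta$ and $\gamma$, each of these events thus has norm at most $e^{-c_1\ell_0/2}$. Choosing $\ell_*$ large and then $\gamma$ small proves Eq.~(\ref{bk}) for $k=0$.

For the induction step, write $\ell=\ell_k$, $R=R_k$ and $\Lambda=R^{1-\alpha}\ell$. A large block contains $2R-1$ small blocks from two tilings that are shifted by $\ell/2$. The event that one tiling has two bad blocks has norm at most $R^2b_k^2$.

Otherwise at most two small blocks are bad. Overlapping blocks cannot have different types, because $\eta<\frac14$ and some narrow orbital is empty in one of $A,B$ and full in the other. So the type changes at most twice. Centers of bad blocks then divide the large block into at most three intervals of alternating type. Each is tiled by blocks of its type, apart from a length $O(\ell)$.

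If no two adjacent intervals are both longer than $\Lambda$, one type fills all but a length $2\Lambda+O(\ell)$, and the large block is not bad. In the remaining case there is a {\it wall}. This is a bad small block, whose center $\tau_0$ is at least $\Lambda$ from both ends, such that
\begin{equation}
\int_\ell^\Lambda\xi\cdot[n(\tau_0+u)-n(\tau_0-u)]\,\frac{du}u\ge(|\xi|^2-2K\eta)\ln\frac\Lambda\ell-C,
\qquad \xi=\pm(m^A-m^B).
\label{wall}
\end{equation}

To bound the norm of a wall, fix a smooth odd function $\chi$ that is $0$ on $[0,\frac12]$ and $\frac12$ on $[1,\infty)$. Put $\phi(\tau)=\chi(\tau/\ell)-\chi(\tau/\Lambda)$. This function vanishes on the bad block and for $|\tau|\ge\Lambda$. Spread both the wall and the shift $h(\tau)=\xi\,\phi(\tau-\tau_0)$. As $\delta\to0$, Eq.~(\ref{action}) gives
\[
\cA[n]-\cA[n-h]\to\int_0^\beta\big(n-\tfrac12h\big)\cdot\cK h\,d\tau,\qquad
\cK h(\tau)={\rm P}\!\!\int_{-\infty}^\infty\frac{h'(v)\,dv}{\tau-v}.
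\]
The function $\cK\chi$ is bounded and equals $1/\tau+O(\tau^{-3})$ at large $|\tau|$. Hence $\cK\phi$ is $1/\tau$, restricted to $\ell<|\tau|<\Lambda$, plus a remainder whose absolute integral is at most $C$. For each large block the $h$ term is therefore $-\frac12|\xi|^2\ln(\Lambda/\ell)+O(1)$, while Eq.~(\ref{wall}) bounds the $n$ term from below.

By Eq.~(\ref{alpha}), on the spread event $\cA[n]-\cA[n-h]$ is at least $(1+\alpha)\ln R-C$ per large block. Apply Eq.~(\ref{chess}) to the tiling that contains the bad blocks. It shows that a given wall has norm at most $CR^{-1-\alpha}b_k$. There are fewer than $4R$ choices of $\tau_0$ and $\xi$, so
\begin{equation}
b_{k+1}\le R_k^2b_k^2+CR_k^{-\alpha}b_k\le b_k/8
\end{equation}
if $R_0$ was chosen large. This proves Eq.~(\ref{bk}). In every limit state $M$ is therefore within $\eta$ of $m^A$ or $m^B$, and so is every vertex.

At each end of the sweep a single configuration minimizes $e_\sigma$. There the $k=0$ estimate, with this configuration alone, shows that $\cP$ shrinks to its occupation vector as $\gamma\to0$. Consider the points of the sweep where $\cP$ comes within $\eta$ of $m^A$, and those where it comes within $\eta$ of $m^B$. For a small neighborhood and small $\gamma$, these two sets are closed and nonempty, and they cover the sweep. They must intersect, which completes (III).

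The optimality of Eq.~(\ref{main}) now follows from an example. Take two narrow orbitals and a broad third one, with $U>0$ and
\[
E=U(n_1+n_2-1)^2+(n_1-n_2)\big[b+v\,(n_3-\tfrac12)\big].
\]
At $b=0$ we have $|m^A-m^B|^2=2+[(2/\pi)\arctan(v/\Delta_3)]^2$. By (III) there is a jump for every $v\ne0$ once $\gamma$ is small, and its length can be brought arbitrarily close to $\sqrt2$. The third orbital acts as a charge sensor. The example thus also proves, for a resonant-level sensor, the first-order transition predicted in Ref.~\cite{GBG}.

We finally apply these results to pillar dots. The singlet-triplet crossing of Ref.~\cite{GT} has $K=2$ and $S_z=\frac12+\frac12(n_1-n_2)$. Equations (\ref{main}) and (\ref{inside}) exclude a jump for all parameters, as the earlier work leads one to expect. At the particle-hole symmetric point the spin is exactly $\frac12$, even for unequal widths. By (II), the crossing stays smooth at weak tunneling when any finite number of excited orbitals is added. If the confinement is tuned so that the singlet meets two triplets, with equal widths and interactions, (IV) gives a two-electron dot of spin $2/3$.

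A direct crossing from $S=0$ to $S=2$ in a dot with $N=4$ moves two electrons. It stays first order at weak tunneling, and no phase near it has a spin close to $1$. If only the four orbitals involved are kept and their occupations jump by equal amounts, Eq.~(\ref{main}) shows that the spin step cannot fall below $\sqrt2$ without disappearing.

The proofs assume a wide band, tunneling that conserves the orbital label, and a dot energy that is diagonal in the occupation numbers, as in the model of Ref.~\cite{GT}. They do not give the Kondo temperature or the conductance.

In conclusion, the occupation vector of such a dot either varies continuously or jumps by at least $\sqrt2$. Charge fluctuations bring a crossing that moves one electron just below this threshold. The spin of an even dot then passes through sharp fractional values, of which $1/2$ is the simplest.

\end{document}
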